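# The Prophet Wins by a Full Factor of $q$ in Matroid $q$-Parity

Claude

*Autonomous unpublished manuscript*

## Abstract

In *matroid $q$-parity*, the ground set of a matroid is split into blocks of size $q$, and a set of blocks is feasible if its union is independent. This contains the intersection of $q$ matroids and $q$-uniform hypergraph matching. We study its prophet inequality, in which blocks with independent random values are accepted or rejected online. The best lower bounds we know of are inherited from matroid intersection: $\Omega(q/\log q)$ for an adversarial order, and $q\,e^{-O(\sqrt{\log q})}$ for identically distributed values (Fotakis–Platanos–Tolias, 2026).

We show that the optimal ratio is linear in $q$. For every $q\ge1$, no algorithm beats $q+1$ in adversarial order. No algorithm beats $q$ even if the values are i.i.d. Bernoulli and it chooses the order itself.

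We complement this with algorithms of ratio $q/(1-e^{-q})$ in random order and $4q-2$ in adversarial order. The first is optimal up to an additive term that is exponentially small in $q$. We also find the optimal contention resolution constant, which is exactly $(1-e^{-q})/q$.

The lower bounds come from non-linear matroids that extend the paving construction used by Doron-Arad, Kulik and Shachnai for 3-matroid intersection. The logarithmic gap for the special case of matroid intersection is not closed here.

## 1 Introduction

Prophet inequalities measure how much is lost by making decisions before all the data is seen. Matroids are a basic setting in which this loss is small. A *matroid* is a nonempty family of *independent* subsets of a finite set that is closed under taking subsets, and in which any independent set can be extended by an element of any larger one. Kleinberg and Weinberg [KW19] proved that under one matroid constraint an online algorithm can collect half of the expected optimum.

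When each decision involves several elements at once, the loss grows. The standard model for such decisions is matroid parity, and its online version is the subject of this paper.

> **Online matroid $q$-parity**
>
> **Instance.** A matroid whose ground set is partitioned into blocks of size $q$, and for each block the distribution of an independent nonnegative value.
>
> **Objective.** The values are revealed one by one, and each block must be accepted or rejected at once. Maximize the expected accepted value, keeping the union of the accepted blocks independent.

The most studied special case is the intersection of $q$ matroids. For it, Kleinberg and Weinberg gave a $(4q-2)$-competitive algorithm and a lower bound of $\Omega(\sqrt q)$. Saxena, Velusamy and Weinberg [SVW23] raised the lower bound to $q^{1/2+\Omega(1/\log\log q)}$.

Recently, Fotakis, Platanos and Tolias [FPT26] reached $\Omega(q/\log q)$. For i.i.d. Bernoulli values, in any order, they obtained $q\,e^{-O(\sqrt{\log q})}$. They ask whether the logarithmic gap can be closed, and whether their stronger bound can be attained with i.i.d. Bernoulli values. All these constructions use partition matroids, and we know of no better lower bound for general matroid parity.

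> **Question 1:** *Must an online algorithm for matroid $q$-parity lose a factor linear in $q$? Does this hold even for i.i.d. Bernoulli values?*

### 1.1 Our Results

We answer both parts of Question 1 positively, and then give algorithms that nearly match the lower bounds. Table 1 collects the ratios.

| Setting | Previous lower bound [FPT26] | Lower bound | Upper bound |
|---|---|---|---|
| Fixed (adversarial) order | $\Omega(q/\log q)$ | $q+1$ | $4q-2$ |
| Random or free order | $q\,e^{-O(\sqrt{\log q})}$ | $q$ | $q/(1-e^{-q})$ |
| Values in $\{0,1\}$, any order | $q\,e^{-O(\sqrt{\log q})}$ | $q$ | $q$ |

*Table 1: Competitive ratios for matroid $q$-parity. The last upper bound is the classical guarantee of the greedy algorithm.*

**Theorem 1.1.** *Let $q\ge1$ and $0<\varepsilon<1$.*

1. *There is an instance of online matroid $q$-parity with i.i.d. Bernoulli values on which no randomized algorithm is $(q-\varepsilon)$-competitive, even if it chooses the order adaptively.*
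2. *There is an instance with a fixed, known order on which no randomized algorithm is $(q+1-\varepsilon)$-competitive.*

In random order, the first bound is almost exactly attained.

**Theorem 1.2.** *For every $q\ge1$, online matroid $q$-parity has a $\frac{q}{1-e^{-q}}$-competitive algorithm in random order.*

The two bounds differ by $q/(e^q-1)$, which is below $0.001$ for $q\ge10$. For $q=1$, Theorem 1.2 is the bound of Ehsani, Hajiaghayi, Kesselheim and Singla [EHKS18]. For the intersection of $q$ matroids, Adamczyk and Włodarczyk [AW18] obtained $q+1$.

For a fixed order, we show that the guarantee of [KW19] carries over to parity. By Theorem 1.1, it is then optimal within a factor of $4$.

**Theorem 1.3.** *For every $q\ge1$, online matroid $q$-parity has a $(4q-2)$-competitive algorithm in every fixed order.*

The competitive ratios here are information-theoretic. We make no claim about running time.

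#### 1.1.1 Relation to Contention Resolution

A contention resolution scheme [CVZ14] receives a random set of active blocks. It must keep a feasible subset in which every active block has a good chance to appear. For one matroid the best possible chance is $1-1/e$ [CVZ14], and it is attainable in random order [LS18]. We determine this constant for every $q$. The definitions are in Section 2.

**Theorem 1.4.** *For every $q\ge1$, every distribution over the feasible sets of a matroid $q$-parity instance has a $\frac{1-e^{-q}}{q}$-selectable random-order scheme. No larger constant is possible in general, even for offline schemes.*

For $q=2$, the lower bounds separate matroid matching from graph matching. Graphs admit a fixed-order prophet inequality with ratio below $3$ [EFGT22], and contention resolution with a constant above $(1-e^{-2})/2$ [BZ22]. Neither improvement extends to matroid matching.

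### 1.2 Matroid Parity Overview

**Special cases.** Given $q$ matroids on one ground set, take their direct sum and let the $q$ copies of each element form a block. The feasible sets are then the common independent sets. Matchings in a $q$-uniform hypergraph arise from a partition matroid with one class per vertex. For hypergraph matching, Correa et al. [CCFPW22] proved a prophet inequality with ratio $q+1$. MacRury, Nuti and Vondrák [MNV26] study the intermediate class of matchoids.

**The offline problem.** Local search approximates unweighted matroid $q$-parity within $q/2+\varepsilon$ for $q\ge2$ [LSV13]. Hajiaghayi and Mittal [HM26] showed that for large $q$, polynomially many independence queries cannot give a ratio of $q/(4+\varepsilon)$. Such results do not imply online lower bounds, since our online algorithms know the matroid and may compute without limit.

**Sparse paving matroids.** Take any family of $r$-sets that pairwise share at most $r-2$ elements. Declaring all other $r$-sets to be bases gives a matroid, called *sparse paving*. Lovász [Lov80] and Jensen and Korte [JK82] used such matroids to prove oracle lower bounds for matroid 2-parity. Doron-Arad, Kulik and Shachnai [DKS24] combined one with partition matroids on a grid, and showed that brute force is nearly optimal for 3-matroid intersection.

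### 1.3 Our Techniques

The hard set system is the one used in [KW19], which goes back to Babaioff, Immorlica and Kleinberg [BIK07]. The blocks are divided into very many groups, and a feasible set must stay inside one group. The prophet finds a group in which all values are high, whereas an online algorithm has to commit to a group after seeing one high value.

The difficulty is to represent this system with a small $q$. For a ratio close to $q$, we use groups of $q$ blocks, and more than $q^q$ groups. A linear matroid allows at most $\binom{2q}{q}$ groups of two or more blocks, by the two-families theorem for subspaces [Lov77]. An intersection of $q$ matroids has the same limit, by the theorem of Bollobás [Bol65] applied to parallel classes.

To pass this limit we use the idea behind the lower bound of [DKS24]: a single non-linear matroid can declare an arbitrary family of well-separated sets to be dependent. For $q=2$ it applies directly. The unions of two blocks from different groups are $4$-sets that pairwise share at most two elements, so a sparse paving matroid of rank $4$ forbids exactly these.

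For larger $q$, the forbidden sets have size $2q$ while the rank must be at least $q^2$. A paving matroid has no dependent sets that far below its rank. Balcan and Harvey [BH18] place dependencies at low rank, but only on nearly disjoint sets, and ours can share half of their elements. We instead let the rank deficiency grow quadratically, at a rate that reaches rank $q^2$ just as the marginal ranks reach zero. The formula was suggested by Pollard's bound on sums in $\mathbb Z_p$ [Pol74], which the proof does not use.

The algorithms adapt known methods. Theorem 1.3 follows the pricing argument of [KW19], with prices computed on single elements rather than on blocks. Theorem 1.2 uses the controllers of [AW18], together with a state-dependent form of the exponential damping in [LS18]. Both rest on one exchange lemma.

**Organization.** Section 2 fixes the model. Section 3 constructs the matroids, and Section 4 derives the lower bounds. Section 5 presents the algorithms. Section 6 lists open problems.

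## 2 Preliminaries

**Notation.** We write $[q]=\{1,\dots,q\}$, $S+e=S\cup\{e\}$ and $z^+=\max\{z,0\}$. A set function $f$ is *submodular* if, for every $e$, the marginal $f(S+e)-f(S)$ does not increase as $S\not\ni e$ grows.

**Parity systems.** A *$q$-parity system* is a matroid $M$ with rank function $r$, whose elements, called *points*, are partitioned into a set $E$ of *blocks* of size $q$. For $S\subseteq E$, let $\hat S$ be the union of its blocks. We call $S$ a *matching* if $\hat S$ is independent.

The *contraction* by a matching $A$ is the system with matroid $M/\hat A$ and blocks $E\setminus A$. Its matchings are the sets $S\subseteq E\setminus A$ for which $A\cup S$ is a matching.

We build matroids with the following theorem of Edmonds and Rota; see [Oxl11, Section 11.1].

**Lemma 2.1.** *Let $g$ be an integer-valued monotone submodular function on the subsets of a finite set, with $g(\emptyset)=0$. The sets $X$ such that $|Y|\le g(Y)$ for all $Y\subseteq X$ are the independent sets of a matroid.*

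**Online algorithms.** The values $w_e\ge0$ are independent and have finite means. The algorithm knows the system and the distributions. We consider three models:

- In *fixed order*, the order is part of the instance.
- In *random order*, it is uniformly random.
- In *free order*, the algorithm adaptively picks the next block to inspect.

A free-order algorithm can simulate a random-order one.

Let $\mathrm{OPT}(w)$ be a maximum-value matching, with ties broken by a fixed rule, and let $W=\mathbb E[w(\mathrm{OPT}(w))]$. An algorithm is *$\rho$-competitive* if its expected value is at least $W/\rho$.

**Contention resolution.** Let $\mu$ be a distribution over matchings, and let $x_e=\Pr_{B\sim\mu}[e\in B]$. Each block $e$ is *active* independently with probability $x_e$. A *scheme* outputs a matching of active blocks. It is *$\alpha$-selectable* if it outputs each $e$ with probability at least $\alpha x_e$.

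An *offline* scheme sees all the active blocks. A *random-order* scheme learns the status of the blocks in random order, and decides on each one immediately.

The next reduction is standard [FSZ16, LS18]. A proof is in Appendix A.

**Lemma 2.2.** *If every distribution over the matchings of a system has an $\alpha$-selectable random-order scheme, then the system has a $(1/\alpha)$-competitive algorithm in random order.*

## 3 $\mathcal P$-Matroids

In this section we show that the "stay inside one group" system is a $q$-parity system, however many groups it has.

Let $\mathcal P$ be a partition of a finite set $E$ into *groups* of size at most $q$. For $S\subseteq E$, let $m(S)=\max_{G\in\mathcal P}|S\cap G|$.

**Definition 3.1.** For $S\subseteq E$, define
$$f(S)=\min\big\{\,u^2+(q-u)|S| \;:\; u\in\mathbb Z,\ m(S)\le u\le q\,\big\}.$$

The value $f(S)$ will bound the rank of the blocks in $S$. For $q=2$, it is $2$ on single blocks, $3$ on pairs from different groups, and $4$ on every other set of two or more blocks. This is the sparse paving matroid of Section 1.3.

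**Lemma 3.2.** *The function $f$ is integer-valued, monotone and submodular, and $f(\emptyset)=0$.*

*Proof.* Integrality and $f(\emptyset)=0$ are immediate. We first evaluate the minimum, and then compute the marginals.

**Claim 3.3.** *Let $s=|S|$ and $m=m(S)$. Then*
$$f(S)=\begin{cases} q^2 & \text{if } s\ge 2q,\\ qs-m(s-m) & \text{if } s\le 2q \text{ and } 2m\ge s,\\ qs-\lfloor s^2/4\rfloor & \text{if } s\le 2q\text{ and } 2m\le s.\end{cases}$$

*Proof.* We have $u^2+(q-u)s=qs-u(s-u)$. The product $u(s-u)$ increases for $u\le s/2$ and decreases for $u\ge s/2$. Over the integers in $[m,q]$, it is therefore maximized at $u=q$, at $u=m$ and at $u=\lfloor s/2\rfloor$ in the three cases, respectively. ◇

**Claim 3.4.** *Let $e\notin S$, and let $G$ be the group of $e$. Put $s=|S|$, $o=|S\setminus G|$ and $m'=m(S\setminus G)$. Then $f(S+e)-f(S)=q-\kappa$, where*
$$\kappa=\min\big\{\,q,\ o,\ \max\{m',\lceil s/2\rceil\}\,\big\}.$$

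*Proof.* Suppose first that $s\ge2q$. Then $f(S+e)=f(S)=q^2$. Also $o\ge s-q\ge q$ and $\lceil s/2\rceil\ge q$, so $\kappa=q$, as required.

Now let $s+1\le 2q$. Then $\max\{m',\lceil s/2\rceil\}\le q$, so the first term in $\kappa$ can be ignored. Let $a=|S\cap G|=s-o$, and note that $m'\le o$. We distinguish three cases.

- **Case $a\ge o$.** The group $G$ holds at least half of $S$ and at least half of $S+e$. By Claim 3.3, the marginal is $q-\big((a+1)o-ao\big)=q-o$. Since $o\le s/2$, we have $\kappa=o$.

- **Case $2m'\ge s+1$.** A group other than $G$ holds at least half of both sets. The marginal is $q-\big(m'(s+1-m')-m'(s-m')\big)=q-m'$. Since $\lceil s/2\rceil\le m'\le o$, we have $\kappa=m'$.

- **Case $a<o$ and $2m'\le s$.** Here $2(a+1)\le s+1$, so no group holds more than half of either set. The marginal is $q-\big(\lfloor (s+1)^2/4\rfloor-\lfloor s^2/4\rfloor\big)=q-\lceil s/2\rceil$. Since $o>s/2$, we have $m'\le\lceil s/2\rceil\le o$, and so $\kappa=\lceil s/2\rceil$.

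These cases cover all possibilities. ◇

As $\kappa\le q$, the marginals are nonnegative, so $f$ is monotone. Each of $s$, $o$ and $m'$ is nondecreasing in $S$, and hence so is $\kappa$. Thus the marginals are nonincreasing, and $f$ is submodular. ∎

We now turn $f$ into a matroid. The points are $E\times[q]$, and we identify $e\in E$ with the block $\{e\}\times[q]$. For a set $Y$ of points, let $E(Y)$ be the set of blocks that meet $Y$.

**Definition 3.5.** In the *$\mathcal P$-matroid*, a set $X\subseteq E\times[q]$ is independent if $|Y|\le f(E(Y))$ for all $Y\subseteq X$.

**Lemma 3.6.** *The $\mathcal P$-matroid is a matroid. A set $S\subseteq E$ is a matching of it if and only if $S$ is contained in one group.*

*Proof.* Let $g(Y)=f(E(Y))$. Adding a point of a block $e$ to $Y$ changes $g$ by $f(E(Y)+e)-f(E(Y))$, which is $0$ when $e\in E(Y)$. By Lemma 3.2, this change is nonnegative and does not increase as $Y$ grows. So $g$ satisfies the conditions of Lemma 2.1, and we obtain a matroid.

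Suppose that $S$ lies in one group. Every $T\subseteq S$ has $m(T)=|T|\le q$, and so $f(T)=q|T|$ by Claim 3.3. Hence every $Y\subseteq\hat S$ satisfies $|Y|\le q|E(Y)|=f(E(Y))$, and $\hat S$ is independent.

Otherwise, $S$ contains a pair $T$ of blocks from different groups. Taking $u=1$ in Definition 3.1 gives $f(T)\le 2q-1<|\hat T|$. So $\hat S$ is dependent. ∎

## 4 Lower Bounds for Online Matroid $q$-Parity

For $N\ge1$, let $\mathcal S_N$ be the system of Lemma 3.6 with $N$ groups of exactly $q$ blocks. Its analysis follows [BIK07, KW19]. For the extra unit in fixed order, we append the usual rare block of high value.

**Proof of Theorem 1.1.** Fix $\delta\in(0,1)$, and let $p=\delta/q$ and $N=\lceil p^{-q}\ln(1/\delta)\rceil$. In $\mathcal S_N$, give each block value $1$ with probability $p$, and value $0$ otherwise.

**Claim 4.1.** *The expected optimum is at least $(1-\delta)q$.*

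*Proof.* The probability that no group has all its values equal to $1$ is $(1-p^q)^N\le\delta$. Every group is a matching. ◇

**Claim 4.2.** *Consider any free-order algorithm, and condition on its history up to and including its first acceptance. Its conditional expected total value is at most $1+\delta$.*

*Proof.* The first accepted block has value at most $1$. By Lemma 3.6, every block accepted later belongs to the same group, and it has not been inspected yet. There are at most $q-1$ such blocks. Given the history, each still has expected value $p$. The total is at most $1+(q-1)p\le1+\delta$. ◇

By the two claims, every algorithm has ratio at least $q(1-\delta)/(1+\delta)$. For small $\delta$ this exceeds $q-\varepsilon$, which proves part 1.

For part 2, add one more group consisting of a single block $z$. Lemma 3.6 still applies. The block $z$ arrives last. Its value is $1/\delta$ with probability $\delta$, and $0$ otherwise.

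The prophet can take $z$ when its value is positive, and the best other group when it is not. Hence $W\ge 1+(1-\delta)^2q$.

If an algorithm accepts a block before $z$, then it cannot accept $z$, and Claim 4.2 bounds its conditional expected value by $1+\delta$. If it accepts nothing before $z$, its conditional expected value is at most $\mathbb E[w_z]=1$. So its ratio is at least
$$\frac{1+(1-\delta)^2q}{1+\delta},$$
which exceeds $q+1-\varepsilon$ for small $\delta$. ∎

The same systems limit contention resolution.

**Lemma 4.3.** *Let $\alpha>(1-e^{-q})/q$. For large $N$, the uniform distribution over the groups of $\mathcal S_N$ has no $\alpha$-selectable offline scheme.*

*Proof.* Here $x_e=1/N$ for all $qN$ blocks. An $\alpha$-selectable scheme therefore outputs at least $\alpha q$ blocks in expectation.

If the output has $j\ge1$ blocks, then they are active and lie in one group, and $j\le1+\binom j2$. So the size of the output is at most the indicator that some block is active, plus the number of pairs of active blocks that share a group. Taking expectations,
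$$\alpha q\le 1-\Big(1-\frac1N\Big)^{qN}+\binom q2\frac1N .$$
The right-hand side tends to $1-e^{-q}$ as $N\to\infty$. ∎

## 5 Online Algorithms

Section 5.1 proves the exchange properties that both algorithms use. Section 5.2 treats random order, and Section 5.3 treats fixed order.

### 5.1 The Cost of Making Room

Fix a matching $B$ with weights $w_b\ge0$, and give each point of $\hat B$ the weight of its block. The total weight of these points is $q\,w(B)$.

**Definition 5.1.** For a matching $A$, let $\lambda(A)$ be the minimum weight of a set $D\subseteq\hat B$ such that $\hat B\setminus D$ is disjoint from $\hat A$, and $\hat A\cup(\hat B\setminus D)$ is independent.

Clearly $\lambda(\emptyset)=0$ and $0\le\lambda(A)\le q\,w(B)$.

**Lemma 5.2.** *Let $A$ be a matching.*

1. *There is $V\subseteq B\setminus A$ such that $A\cup V$ is a matching and $w(B\setminus V)\le\lambda(A)$.*
2. *Let $V\subseteq E\setminus A$ be any set such that $A\cup V$ is a matching, and let $A_e\subseteq A$ for each $e\in V$. Then*
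$$\sum_{e\in V}\big(\lambda(A_e+e)-\lambda(A_e)\big)\le q\,w(B)-\lambda(A).$$

*Proof.* For part 1, take an optimal $D$, and let $V$ consist of the blocks of $B$ that do not meet $D$. Every other block of $B$ has a point in $D$, and that point has the weight of the block.

For part 2, let $B_t=\{b\in B: w_b>t\}$, and let $X$ be any matching. In Definition 5.1 applied to $X$, an optimal set $\hat B\setminus D$ is a maximum-weight independent subset of $\hat B\setminus\hat X$ in $M/\hat X$. The greedy algorithm finds such a set, with exactly $r(\hat X\cup\hat B_t)-|\hat X|$ points in $\hat B_t$ for every $t$. Therefore
$$\lambda(X)=\int_0^\infty\Big(|\hat X|+|\hat B_t|-r(\hat X\cup\hat B_t)\Big)\,dt .$$
If $e\notin X$ and $X+e$ is a matching, it follows that
$$\lambda(X+e)-\lambda(X)=\int_0^\infty\Big(q-\big[r(\hat X\cup e\cup\hat B_t)-r(\hat X\cup\hat B_t)\big]\Big)\,dt .$$
By submodularity of $r$, this difference does not decrease as $X$ grows.

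List $V$ as $e_1,\dots,e_k$, and let $X_i=A\cup\{e_1,\dots,e_i\}$. Since $A_{e_i}\subseteq X_{i-1}$, the term of $e_i$ is at most $\lambda(X_i)-\lambda(X_{i-1})$. These bounds add up to $\lambda(A\cup V)-\lambda(A)\le q\,w(B)-\lambda(A)$. ∎

The next lemma is a fractional form of a known exchange property of parity systems; see [LSV13]. We derive it from Lemma 5.2.

**Lemma 5.3.** *For any matchings $B$ and $B'$, there is a random family $(H(e))_{e\in B'}$ of subsets of $B$ with the following properties.*

1. *For every $e\in B'$, we have $e\notin B\setminus H(e)$, and $(B\setminus H(e))+e$ is a matching.*
2. *For every $b\in B$, we have $\sum_{e\in B'}\Pr[b\in H(e)]\le q$.*

*Proof.* Assume $B\neq\emptyset$, and consider the following finite zero-sum game. The maximizer picks $b\in B$. The minimizer picks a family with property 1. The payoff is the number of $e\in B'$ with $b\in H(e)$.

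Let $w$ be a mixed strategy of the maximizer, viewed as weights with $w(B)=1$. By Lemma 5.2(1) with $A=\{e\}$, each $e\in B'$ has a valid set $H(e)$ with $w(H(e))\le\lambda(\{e\})$. By Lemma 5.2(2) with $A=\emptyset$ and $V=B'$, the expected payoff of this family is
$$\sum_{e\in B'}w(H(e))\le q .$$
By the minimax theorem, the minimizer has a mixed strategy with payoff at most $q$ against every $b$. ∎

### 5.2 Random Order: The Algorithm

Fix a distribution $\mu$ over matchings, with marginals $x_e$. A *state* consists of a matching $A$ of accepted blocks and, for every $B$ in the support of $\mu$, a set $V_B\subseteq B\setminus A$ such that $A\cup V_B$ is a matching. Initially $A=\emptyset$ and $V_B=B$. In a given state, let
$$y_e=\sum_{B:\,e\in V_B}\mu(B)\ \le\ x_e .$$

For each state and each pair $B,B'$, fix a random family $H_{B,B'}$ by applying Lemma 5.3 to $V_B$ and $V_{B'}$ in the contraction by $A$. A block with $y_e>0$ is accepted as follows.

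> **Algorithm 1: Accept$(e)$**
>
> 1. Among the matchings $B'$ with $e\in V_{B'}$, draw one with probability $\mu(B')/y_e$.
> 2. For every $B$, draw $H_{B,B'}(e)$. Then remove these sets from the respective sets $V_B$.
> 3. Add $e$ to $A$.

By Lemma 5.3(1), the result is again a state, and $y_e=0$ from then on.

The scheme works in continuous time. We write $y_e(\theta)$ for the value of $y_e$ just before time $\theta$.

> **Algorithm 2: The random-order scheme**
>
> 1. Draw $|E|$ independent uniform numbers in $[0,1]$. Use the $i$-th smallest as the time of the $i$-th arrival.
> 2. When an active block $e$ arrives at time $\theta$, run Accept$(e)$ with probability
> $$\frac{y_e(\theta)}{x_e}\,\exp\Big(-\int_0^\theta y_e(\xi)\,d\xi\Big).$$
> Reject the block in every other case.

Since the order is uniformly random, the arrival times of the blocks are independent and uniform in $[0,1]$.

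#### 5.2.1 An Equivalent Markov Chain

Let $\mathcal C$ be the continuous-time Markov chain on the finite set of states in which Accept$(e)$ is run at rate $y_e$, for every $e$.

**Lemma 5.4.** *On the interval $[0,1]$, the state of Algorithm 2 evolves with the same law as $\mathcal C$.*

*Proof.* A trajectory is described by distinct accepted blocks $e_1,\dots,e_k$, times $\theta_1<\dots<\theta_k$, and the state after each acceptance. Fix one. It determines all the functions $y_e(\cdot)$. Let $p_i$ be the probability that Accept$(e_i)$ leads from the listed state before time $\theta_i$ to the listed state after it.

Implement the coin of each block by an independent uniform number. Say that a block *passes* if it is active and its coin succeeds, where the bias is computed from the fixed functions $y_e(\cdot)$. By induction on time, Algorithm 2 follows the trajectory exactly when the following hold:

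- each $e_i$ arrives at time $\theta_i$ and passes;
- no other block passes;
- each call to Accept produces the listed state.

These conditions involve independent random choices. The density of $e_i$ passing at time $\theta_i$ is
$$y_{e_i}(\theta_i)\exp\Big(-\int_0^{\theta_i}y_{e_i}\Big)=y_{e_i}(\theta_i)\exp\Big(-\int_0^{1}y_{e_i}\Big),$$
because $y_{e_i}$ vanishes after $\theta_i$. Any other block $e$ fails to pass with probability
$$1-\int_0^1y_e(\theta)\exp\Big(-\int_0^\theta y_e\Big)d\theta=\exp\Big(-\int_0^1y_e\Big).$$
Hence the trajectory has density
$$\prod_{i=1}^k p_i\,y_{e_i}(\theta_i)\cdot\exp\Big(-\int_0^1\sum_{e\in E}y_e(\theta)\,d\theta\Big).$$
This is also its density under $\mathcal C$. ∎

#### 5.2.2 Selectability

**Lemma 5.5.** *Algorithm 2 accepts each block $b$ with probability at least $x_b(1-e^{-q})/q$.*

*Proof.* By Lemma 5.4, we may analyze $\mathcal C$. Fix $B\ni b$ in the support of $\mu$. In any state with $b\in V_B$, the rate at which $b$ leaves $V_B$ is
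$$\sum_{B'}\mu(B')\sum_{e\in V_{B'}}\Pr\big[b\in H_{B,B'}(e)\big]\le q,$$
by Lemma 5.3(2). This rate includes the event that $b$ itself is accepted.

So $b$ is still in $V_B$ at time $\theta$ with probability at least $e^{-q\theta}$. Summing over $B$ with weights $\mu(B)$ gives $\mathbb E[y_b(\theta)]\ge x_be^{-q\theta}$.

The block $b$ is accepted at rate $y_b$, and at most once. Therefore
$$\Pr[b\text{ is accepted}]=\int_0^1\mathbb E[y_b(\theta)]\,d\theta\ \ge\ x_b\,\frac{1-e^{-q}}q. \qquad ∎$$

Lemmas 5.5 and 4.3 together prove **Theorem 1.4**. Lemmas 5.5 and 2.2 prove **Theorem 1.2**.

### 5.3 Fixed Order

**Proof of Theorem 1.3.** Let $w'$ be an independent copy of the values. Let $\lambda_{w'}$ be the function of Definition 5.1 for the matching $\mathrm{OPT}(w')$ with weights $w'$. Define $\Lambda(A)=\mathbb E_{w'}[\lambda_{w'}(A)]$.

Let $A_e$ be the set accepted before $e$ arrives. If $A_e+e$ is a matching, the *price* of $e$ is
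$$\pi_e=\frac{\Lambda(A_e+e)-\Lambda(A_e)}{2q}.$$
Otherwise $\pi_e=\infty$. The algorithm accepts $e$ if and only if $w_e\ge\pi_e$.

Let $A$ be the final set, and put $L=\mathbb E[\Lambda(A)]$ and $\mathrm{ALG}=\mathbb E[w(A)]$. The prices of the accepted blocks telescope, so
$$\mathrm{ALG}=\frac{L}{2q}+\mathbb E\sum_{e\in E}(w_e-\pi_e)^+ . \tag{1}$$

**Claim 5.6.** $\displaystyle \mathbb E\sum_{e\in E}(w_e-\pi_e)^+\ge \frac W2-L+\frac L{2q}$.

*Proof.* The price $\pi_e$ depends only on the values of earlier blocks. So replacing $w_e$ by $w'_e$ in the term of $e$ does not change its expectation.

By Lemma 5.2(1), there is a set $V\subseteq\mathrm{OPT}(w')\setminus A$, depending on $w'$ and $A$, such that $A\cup V$ is a matching and
$$w'(V)\ge w'(\mathrm{OPT}(w'))-\lambda_{w'}(A).$$
Since $A$ is independent of $w'$, this gives $\mathbb E[w'(V)]\ge W-L$.

Every $e\in V$ has a finite price, because $A_e+e\subseteq A\cup V$. Fix $A$, $V$ and the sets $A_e$, and average Lemma 5.2(2) over the sample that defines $\Lambda$. We obtain
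$$\sum_{e\in V}\pi_e\le\frac{qW-\Lambda(A)}{2q}.$$
Therefore
$$\mathbb E\sum_{e\in E}(w'_e-\pi_e)^+\ \ge\ \mathbb E\sum_{e\in V}(w'_e-\pi_e)\ \ge\ W-L-\frac{qW-L}{2q},$$
which is the stated bound. ◇

By (1) and Claim 5.6, $\mathrm{ALG}\ge W/2-(1-1/q)L$. Equation (1) also gives $L\le2q\cdot\mathrm{ALG}$. Combining the two,
$$\mathrm{ALG}\ge \frac W2-(2q-2)\,\mathrm{ALG},$$
that is, $\mathrm{ALG}\ge W/(4q-2)$. ∎

## 6 Discussion and Open Problems

We showed that the optimal prophet inequality for matroid $q$-parity has ratio $\Theta(q)$ in all three arrival models. In random and free order the ratio is $q+O(qe^{-q})$, and the contention resolution constant is exactly $(1-e^{-q})/q$. Several questions remain.

**The constant in fixed order.** Our bounds are $q+1$ and $4q-2$, and they agree only for $q=1$. The analysis in Section 5.3 loses because the remaining points of a displaced block still contribute to the prices. Is $q+1$ the right answer?

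**Matroid intersection.** Our results do not settle the questions of [FPT26] for intersections of $q$ matroids. By the two-families theorems, the systems of Section 4 have too many groups, once $q\ge2$, to be such intersections or to be linear. Our results do show that a sublinear ratio for intersections would require a property that general parity systems lack.

**Offline approximation.** The best polynomial-time ratio for $q$-matroid intersection is $(1/4+o(1))q$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$ [HM26]. For parity, the leading constant lies between $1/4$ and $1/2$ [HM26, LSV13]. Can non-linear matroids like those of Section 3 make parity strictly harder offline?

## A Omitted Proofs

**Proof of Lemma 2.2.** Let $\mu$ be the distribution of $\mathrm{OPT}(w)$. When $e$ arrives, draw fresh values for all other blocks. Declare $e$ active if it belongs to the optimum for these values together with its real value $w_e$.

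The pairs $(w_e,\text{status of }e)$ are independent across blocks, and $e$ is active with probability $x_e$. Moreover,
$$\mathbb E\big[w_e\mathbf 1[e\text{ is active}]\big]=\mathbb E\big[w_e\mathbf 1[e\in\mathrm{OPT}(w)]\big].$$

Run the scheme for $\mu$ on these statuses. Its decisions depend on $w_e$ only through the status of $e$. So if $x_e>0$, the expected value gained from $e$ is
$$\Pr[e\text{ is accepted}]\cdot\mathbb E[w_e\mid e\text{ is active}]\ \ge\ \alpha\,\mathbb E\big[w_e\mathbf 1[e\in\mathrm{OPT}(w)]\big].$$
Blocks with $x_e=0$ contribute nothing to $W$. Summing over all blocks gives an expected value of at least $\alpha W$. ∎
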